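\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Feas}{\mathrm{Feas}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A dichotomy for approximation schemes\\ on thin graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker's technique and its generalizations give approximation schemes for many local problems on sparse graphs,
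usually under some assumption of monotonicity. We determine which valued constraint satisfaction problems admit such schemes.
For every finite constraint language, the maximization problem either has an efficient polynomial-time approximation scheme
on all thin graph classes, or it is NP-hard to approximate within some constant factor on one of them.
We prove the same dichotomy for minimization on thin classes of bounded maximum degree, for languages that allow variables to be precolored.
The criterion is decidable. It is the algebraic condition for exact solvability on general graphs, with equality of operations replaced by homotopy.
\end{abstract}

\section{Introduction}

Baker's technique~\cite{baker} approximates an optimization problem by cutting the input graph into pieces of bounded treewidth,
solving the pieces exactly, and putting the solutions together. Much is known about the graphs that can be cut in this way.
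Dvo\v{r}\'ak~\cite{thin} introduced thin systems of overlays for this purpose. He found them in all proper minor-closed classes,
and in all subgraph-closed classes with bounded maximum degree and strongly sublinear separators.
Less is known about the problems for which the last step can be carried out. The schemes of~\cite{thin} need a form of monotonicity.
Some assumption is necessary, since a long chain of equality constraints carries information across any cut.
On the other hand, minimum cut and systems of linear equations contain such chains, and they can be solved exactly.

In this paper, we find the precise condition for problems given by local constraints.
Let $D$ be a finite set. A \emph{language} is a finite set $\Gamma$ of functions $\varphi:D^r\to\mathbf{Q}_{\ge 0}\cup\{\bot\}$,
where $\bot$ marks the forbidden tuples. An \emph{instance} $I$ consists of a set $V$ of variables and a list of constraints.
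Each constraint $c$ applies a function from $\Gamma$ to a tuple of variables and has a rational weight $w_c\ge 0$.
We write $V_c$ for its set of variables and $\varphi_c(s)$ for its value under an assignment $s$.
An assignment $s:V\to D$ is a \emph{(feasible) solution} if $\varphi_c(s)\neq\bot$ for all $c$, including the constraints of weight zero.
Its \emph{value} is $\sum_c w_c\varphi_c(s)$. The problems $\Max(\Gamma)$ and $\Min(\Gamma)$ ask for a solution of largest and of smallest value, respectively.
In the \emph{graph} of $I$, two variables are adjacent if they occur in a common constraint.
The language \emph{has constants} if for each $a\in D$ it contains the unary function $\delta_a$ with $\delta_a(a)=0$ and $\delta_a(b)=\bot$ for $b\neq a$.

We call a class $\GG$ of graphs \emph{fragile} if it is fractionally treewidth-fragile~\cite{twd} in the following effective sense.
For each $k$, there exist an integer $t$ and an algorithm which, given $G\in\GG$, returns a non-empty list of sets $X\subseteq V(G)$
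such that each $G-X$ has treewidth at most $t$ and each vertex is in at most a $1/k$ fraction of the sets.
The running time is polynomial, with exponent independent of $k$.
The thin classes of~\cite{thin} (with subpolynomial systems of overlays) are fragile: for each overlay, let $X$ consist of the vertices with more than one copy.

Let $\KK_\ell$ be the class of subgraphs of the graphs obtained from square grids by replacing each vertex by a clique of size $\ell$
and each edge by a complete bipartite graph. This class has bounded maximum degree and separators of size $O(\sqrt n)$, so it is thin.
An \emph{EPTAS} is an algorithm that finds a solution within factor $1\pm\varepsilon$ of the optimum, whenever a solution exists,
in polynomial time with exponent independent of $\varepsilon$.

Our criterion, being \emph{homotopically cyclic}, is a decidable algebraic property of the problem (Definition~\ref{def-hc}).

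\begin{theorem}\label{thm-max}
Let $\Gamma$ be a language with constants. If $\Max(\Gamma)$ is homotopically cyclic, then it has an EPTAS on every fragile class.
Otherwise, there exist $\ell$ and $\varepsilon>0$ such that it is NP-hard to approximate within factor $1-\varepsilon$ on $\KK_\ell$.
\end{theorem}

\begin{theorem}\label{thm-min}
Let $\Gamma$ be a language with constants. If $\Min(\Gamma)$ is homotopically cyclic, then it has an EPTAS on every fragile class of bounded maximum degree.
Otherwise, there exist $\ell$ and $\varepsilon>0$ such that it is NP-hard to approximate within factor $1+\varepsilon$ on $\KK_\ell$.
\end{theorem}

For maximization, the assumption about constants can be removed.

\begin{corollary}\label{cor-all}
For every language $\Gamma$, either $\Max(\Gamma)$ has an EPTAS on every fragile class, or it is NP-hard to approximate
within some constant factor on some fragile class.
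\end{corollary}

Section~\ref{sec-hom} defines the criterion and collects the algebraic tools. Section~\ref{sec-hard} proves hardness.
The schemes for maximization and minimization are given in Sections~\ref{sec-max} and~\ref{sec-min}.

\subsection{Related results}

The search for a syntactic description of problems with approximation schemes goes back to Khanna and Motwani~\cite{km}.
The effect of restricting the graph of a constraint satisfaction problem on the existence of such schemes was raised in~\cite{kstw,jkn}.
Romero, Wrochna and \v{Z}ivn\'y~\cite{rwz} treated maximization without forbidden tuples on fractionally treewidth-fragile classes.
Schemes for monotone first-order problems and for distance problems were given in~\cite{game,meta,dl}.

The closest work is that of Mezei, Wrochna and \v{Z}ivn\'y~\cite{mwz}, who asked which constraints make Baker's technique possible and gave two sufficient conditions.
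For maximization, they assume that some element of $D$ can replace any entries of any allowed tuple.
For minimization, they assume that the language is \emph{diagonalisable}, which in our terms means that the two binary projections are homotopic.
Both are special cases of our criterion. Section~\ref{sec-hom} gives an NP-hard problem which meets the criterion and neither of these conditions.

Exact solvability on general graphs was classified by Kozik and Ochremiak~\cite{ko} and by Kolmogorov, Krokhin and Rol\'inek~\cite{kkr},
together with the dichotomy theorem of Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk}. We use the algorithmic parts of these results as black boxes.
Homotopies between homomorphisms and between polymorphisms have been used in the study of decision problems and of mixing~\cite{llt,bbdl,kowz,mo}.
Our use of weak coloring numbers in Section~\ref{sec-max} is modeled on Dvo\v{r}\'ak and Lahiri~\cite{dl}.
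The idea of studying the edges of a polytope given by unary cost functions, which we need in Section~\ref{sec-min}, comes from Thapper and \v{Z}ivn\'y~\cite{tz}.

\subsection{Limitations of our results}

The algorithm of Theorem~\ref{thm-min} needs bounded maximum degree. We did not manage to decide whether it extends to all fragile classes.
In particular, it does not subsume the minimization scheme of~\cite{mwz}, which applies to all proper minor-closed classes.

The graphs in $\KK_\ell$ need not be planar, and crossings are essential in our reduction.
Hence, we do not classify the problems with approximation schemes on planar graphs, or on any other single minor-closed class.
Finally, the constraints in our instances can be placed freely on the graph.
Problems such as minimum independent dominating set, where the constraints are dictated by the graph, are covered only as special cases of larger problems, which may be harder.

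\section{Homotopies of polymorphisms}\label{sec-hom}

Consider first the maximum independent set problem, and let $s_1,s_2:V\to\{0,1\}$ be two solutions.
We can use $s_1$ in one part of the graph and $s_2$ in another, provided that we use $s_1\wedge s_2$ on a strip between them.
Two kinds of operations take part in this. The projections lose no value on average, but they are not symmetric.
The operation $\wedge$ loses value, but it is symmetric and it can be used next to a projection. We now describe this situation in general.

Operations $f:D^p\to D$ are applied to tuples and to assignments coordinatewise. Let $\sigma(x_1,\ldots,x_p)=(x_2,\ldots,x_p,x_1)$.
The operation $f$ is \emph{cyclic} if $p\ge 2$ and $f\circ\sigma=f$, and \emph{idempotent} if $f(a,\ldots,a)=a$ for all $a$.
For $\varphi\in\Gamma$, let $\Feas(\varphi)=\{x:\varphi(x)\neq\bot\}$ and $\Zero(\varphi)=\{x:\varphi(x)=0\}$.

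\begin{definition}
The \emph{relations} of $\Max(\Gamma)$ are the sets $\Feas(\varphi)$ for $\varphi\in\Gamma$.
The relations of $\Min(\Gamma)$ are the sets $\Feas(\varphi)$ and $\Zero(\varphi)$.
A \emph{polymorphism} of the problem is an operation that preserves all its relations.
Two $p$-ary polymorphisms $f$ and $g$ are \emph{adjacent} if for each relation $R$ and all $x^1,\ldots,x^p\in R$,
every tuple that agrees in each coordinate with $f(x^1,\ldots,x^p)$ or with $g(x^1,\ldots,x^p)$ belongs to $R$.
A \emph{homotopy of length $L$} is a sequence $h_0,\ldots,h_L$ of polymorphisms in which consecutive ones are adjacent.
We then write $h_0\sim h_L$.
\end{definition}

If $\Gamma$ has constants, then all polymorphisms are idempotent.
Adjacency is preserved by composition, so $f\sim f'$ and $g_i\sim g'_i$ for all $i$ imply $f(g_1,\ldots,g_p)\sim f'(g'_1,\ldots,g'_p)$.

\begin{definition}
A \emph{fractional polymorphism} of $\Min(\Gamma)$ is a probability distribution $\omega$ on $p$-ary operations preserving all sets $\Feas(\varphi)$, such that
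\begin{equation}\label{eq-fpol}
\E_{f\sim\omega}\,\varphi(f(x^1,\ldots,x^p))\le\frac1p\sum_{i=1}^p\varphi(x^i)
\end{equation}
for all $\varphi\in\Gamma$ and $x^1,\ldots,x^p\in\Feas(\varphi)$. For $\Max(\Gamma)$, the inequality is reversed.
Let $\Ss$ be the set of operations that appear in the support of some fractional polymorphism.
\end{definition}

The set $\Ss$ contains the projections. Its elements are polymorphisms, and they map optimal solutions of any instance to optimal solutions.

\begin{definition}\label{def-hc}
The problem $\Max(\Gamma)$ or $\Min(\Gamma)$ is \emph{homotopically cyclic} if $f\sim g$ for some $f\in\Ss$ and some cyclic polymorphism $g$.
\end{definition}

With $f=g$, this is the condition for exact solvability on general graphs~\cite{ko,kkr}.
Independent set meets the criterion with $f$ a projection and $g=\wedge$. Vertex cover and bounded-degree dominating set meet it with $g=\vee$.
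Maximum cut meets it since all its polymorphisms of the same arity are adjacent.
For the problem of minimizing the number of uncut edges, $\neq$ is a relation, so adjacent polymorphisms are equal and the criterion fails.

For a mixed example, let $D=\{0,1\}^2$ and write its elements as $(x,z)$. Allow constants, any finite set of unary rewards,
and the two crisp constraints ``$x\le x'$'' and ``$x=x'$ and $zz'=0$''. This maximization problem contains maximum weight independent set,
and its first constraint carries information over any distance. Let $f$ return the argument with smaller $x$, the first one in case of a tie, and let $f'$ return the other argument.
The uniform distribution on $\{f,f'\}$ is a fractional polymorphism. Changing $f$ on ties to return $(x,z\wedge z')$ gives an adjacent cyclic polymorphism.
So the problem has an EPTAS on all fragile classes.

\subsection{Tools}

The next two lemmas are standard in the theory of valued constraints (see~\cite{ko,kkr,tz}).
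In Section~\ref{sec-min}, we apply them to languages with several \emph{sorts}. There, each argument of each function ranges over one of several finite sets,
and an operation consists of one operation on each of these sets. The proofs are the same. We write them for minimization.

\begin{lemma}\label{lemma-farkas}
For each $p$, there is an instance $J_p$ with variable set $D^p$ whose solutions are the $p$-ary operations preserving all sets $\Feas(\varphi)$,
and whose optimal solutions are the $p$-ary elements of $\Ss$. In particular, $\Ss$ is closed under composition.
\end{lemma}
\begin{proof}
For each $\varphi$ and $x^1,\ldots,x^p\in\Feas(\varphi)$, apply $\varphi$ to the variables $(x^1_i,\ldots,x^p_i)$, $i=1,2,\ldots$.
Let $A$ be the matrix with a row for each solution $f$, a column for each constraint, and entries
$\varphi(f(x^1,\ldots,x^p))-\frac1p\sum_i\varphi(x^i)$. The fractional polymorphisms are the distributions $\omega$ with $\omega A\le 0$.
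For each $f\notin\Ss$, Farkas' lemma gives a rational vector $\lambda\ge0$ with $A\lambda\ge 0$ and $(A\lambda)_f>0$.
Use the sum $\lambda^*$ of these vectors as the weights. Up to an additive constant, $f$ has value $(A\lambda^*)_f\ge 0$.
This is positive for $f\notin\Ss$, and it is zero for $f\in\Ss$ since $\omega A\lambda^*\le 0$ for every fractional polymorphism $\omega$.
\end{proof}

\begin{lemma}\label{lemma-core}
There exist a set $D'\subseteq D$ and a unary fractional polymorphism $\nu$ whose operations map $D$ to $D'$ and fix $D'$ pointwise, with the following property.
For the restriction $\Gamma'$ of $\Gamma$ to $D'$, every optimal solution of $J_1$ is a permutation of $D'$ preserving all functions of $\Gamma'$.
\end{lemma}
\begin{proof}
Choose $D'$ minimal such that some unary fractional polymorphism $\nu$ maps into $D'$.
Let $e$ be in the support of a unary fractional polymorphism $\nu'$ of $\Gamma'$.
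For any weights on the constraints of $J_1$, applying $e$ to an optimal solution gives a solution with image in $e(D')$ that is at least as good as the identity.
By the minimax theorem, $\Gamma'$ has a unary fractional polymorphism mapping into $e(D')$. Composing it with $\nu$ shows that $e(D')=D'$.

Hence, the operations of $\nu'$ permute each set $\Feas(\varphi)$ for $\varphi\in\Gamma'$.
Summing (\ref{eq-fpol}) over this set shows that it always holds with equality.
By considering the tuples of maximum value, we see that $\varphi$ is constant on each orbit of the group generated by $\supp(\nu')$.
This applies in particular to the restriction of $\nu$ to $D'$, so we can replace each $t\in\supp(\nu)$ by $(t|_{D'})^{-1}\circ t$.
\end{proof}

We need three deep results. A \emph{clone} is a set of operations containing the projections and closed under composition.

\begin{theorem}[Barto and Kozik~\cite{bk}, with Bulatov and Jeavons~\cite{bj}]\label{thm-bk}
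For a clone of idempotent operations on a finite set $D$, exactly one of the following holds.
\begin{enumerate}[(a)]
\item The clone contains a cyclic operation. In this case it contains one of each prime arity $p>|D|$.
\item There exist disjoint non-empty sets $B_0,B_1\subseteq D$ and, for each $f$ in the clone, a coordinate $\xi(f)$ such that
$f(x)\in B_j$ whenever all entries of $x$ are in $B_0\cup B_1$ and $x_{\xi(f)}\in B_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bulatov~\cite{bulatov}, Zhuk~\cite{zhuk}]\label{thm-csp}
If the sets $\Feas(\varphi)$ for $\varphi\in\Gamma$ are preserved by a cyclic operation, then feasibility of instances can be decided in polynomial time.
\end{theorem}

The \emph{basic linear program} of an instance chooses a distribution on $D$ for each variable and a distribution on the allowed tuples for each constraint,
with matching marginals, and it optimizes the expected value.

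\begin{theorem}[Kolmogorov, Krokhin and Rol\'inek~\cite{kkr}]\label{thm-kkr}
Suppose that the functions of a feasible instance have a common fractional polymorphism all of whose operations are cyclic.
Restrict each variable to the values that it takes in feasible solutions.
Then the optimum of the basic linear program of the restricted instance equals the optimum of the instance.
\end{theorem}

Let $\tilde\Ss$ be the set of polymorphisms homotopic to elements of $\Ss$. This is a clone, and the problem is homotopically cyclic exactly when $\tilde\Ss$ contains a cyclic operation.
For languages with constants, Theorem~\ref{thm-bk} shows that it is enough to test a single arity. So the criterion is decidable by Lemma~\ref{lemma-farkas}.
The algorithms use it in the following form; the averaging argument is as in~\cite{ktz}.

\begin{lemma}\label{lemma-omega}
Suppose that $\Gamma$ has constants and the problem is homotopically cyclic. Then there exist a fractional polymorphism $\omega$ of prime arity $p$ and an integer $L\ge1$
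such that for each $f\in\supp(\omega)$, there is a homotopy $h^f_0,\ldots,h^f_L$ with $h^f_0=f$ and $h^f_L$ cyclic.
\end{lemma}
\begin{proof}
Fix a prime $p>|D|$, and call a $p$-ary operation \emph{good} if it is homotopic to a cyclic polymorphism.
By Theorem~\ref{thm-bk}, some fractional polymorphism $\omega_0$ has a good operation in its support.
Let $g_0$ be a uniformly random projection. Let $g_{i+1}=f(g_i,g_i\circ\sigma,\ldots,g_i\circ\sigma^{p-1})$, where $f$ is drawn from $\omega_0$ independently in each step.
The distribution of each $g_i$ is a fractional polymorphism.

If $f\sim g$ with $g$ cyclic, then $g_{i+1}$ is homotopic to the cyclic operation $g(g_i,\ldots,g_i\circ\sigma^{p-1})$.
If $g_i\sim g$ with $g$ cyclic, then $g_{i+1}\sim f(g,\ldots,g)=g$. Hence, the probability that $g_i$ is good tends to $1$,
and we can take a limit point of the distributions as $\omega$. Finally, pad the homotopies to a common length.
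\end{proof}

\section{Hardness of approximation}\label{sec-hard}

We first show that the coordinate from Theorem~\ref{thm-bk}(b) cannot change along a homotopy. It can therefore be sent through arbitrarily long wires.

\begin{lemma}\label{lemma-xi}
Suppose that $\Gamma$ has constants and the problem is not homotopically cyclic. Let $\xi$ be given by Theorem~\ref{thm-bk}(b) for $\tilde\Ss$.
If $f,g\in\tilde\Ss$ are adjacent, then $\xi(f)=\xi(g)$.
\end{lemma}
\begin{proof}
Suppose not, and fix $a\in B_0$ and $b\in B_1$. Let $x$ have $a$ in coordinate $\xi(f)$ and $b$ elsewhere, and let $\bar x$ be obtained by exchanging $a$ and $b$.
Then $f(x),g(\bar x)\in B_0$. Change $f$ at $\bar x$ to take the value $g(\bar x)$. The result is a polymorphism adjacent to $f$, so it belongs to $\tilde\Ss$.
It maps both $x$ and $\bar x$ to $B_0$, contradicting Theorem~\ref{thm-bk}(b).
\end{proof}

\begin{lemma}\label{lemma-hard}
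The hardness claims of Theorems~\ref{thm-max} and~\ref{thm-min} hold.
\end{lemma}
\begin{proof}
Consider 3-CNF formulas with three distinct variables in each clause and five occurrences of each variable.
Feige~\cite{feige} showed that for some $\delta>0$, it is NP-hard to distinguish the satisfiable ones from those in which each assignment violates at least $\delta m$ of the $m$ clauses.

Given such a formula, we create a \emph{block} for each variable, which is a copy of $J_2$, and for each clause, which is a copy of $J_7$.
The coordinates of the former are indexed by the two truth values, and those of the latter by the seven satisfying assignments of the clause.

For each occurrence of a variable in a clause, we add a \emph{link}. It consists of a sequence of \emph{layers}, each a copy of the variable set $D^2$,
so that an assignment to a layer is a binary operation. For any two consecutive layers, we add the constraints saying that these operations are adjacent polymorphisms.
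Membership in $\Feas(\varphi)$ is expressed by $\varphi$ with weight $0$. In the case of minimization, membership in $\Zero(\varphi)$ is expressed by $\varphi$ with weight $1$.
Thus, an assignment is feasible and has value zero on the link exactly when the layers form a homotopy.
We identify the last layer with the block of the variable. Let $\pi$ map each of the seven assignments to the truth value that it gives to this variable.
We identify the element $(a_0,a_1)$ of the first layer with the element $(a_{\pi(1)},\ldots,a_{\pi(7)})$ of the block of the clause.

Number the blocks and the links, and place the $i$-th block at the grid point $(i,0)$.
If the $e$-th link joins the blocks $i$ and $j$, route it through $(i,0)$, $(i,e)$, $(j,e)$, $(j,0)$ along straight segments, with one layer for each grid point on the route.
Each point is used by at most one block and six links. So the graph of the instance belongs to $\KK_\ell$ for some $\ell$ depending only on $D$.

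Let $\tau=O(m)$ be the sum of the optima of all blocks. If the formula is satisfiable, then assigning the corresponding projections to all blocks and layers gives a solution of value $\tau$.

Conversely, consider any solution. Call a block \emph{bad} if it is not optimal, and a link \emph{bad} if its value is positive.
Give each variable whose block holds an operation $f\in\Ss$ the truth value $\xi(f)$.
Suppose that neither a clause, nor its three links, nor its three variables are bad, and let $g\in\Ss$ be the operation on its block.
The first layer of the link with map $\pi$ holds an operation of $\Ss$ whose coordinate is $\pi(\xi(g))$.
By Lemma~\ref{lemma-xi}, this is the truth value of the variable. So the clause is satisfied.

Each bad block or link affects at most five clauses. Hence, if each truth assignment violates $\delta m$ clauses,
then each solution has at least $\delta m/5$ bad blocks and links, and its value is worse than $\tau$ by $\Omega(m)$. Since $\tau=O(m)$, the claim follows.
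\end{proof}

\section{Approximation schemes for maximization}\label{sec-max}

We are going to discard the rewards on a small part of the graph, while keeping all forbidden tuples.
The resulting instance still has large treewidth, but we show that it can be solved exactly.

\subsection{Separating forests}

In a rooted forest, each vertex counts as its own ancestor, and the \emph{height} is the largest number of ancestors of a vertex.
An \emph{elimination forest} of a graph is a rooted forest on its vertex set in which adjacent vertices are comparable, that is, one is an ancestor of the other.
The next lemma is due to Dvo\v{r}\'ak and Sereni~\cite{ds}; we recall the construction to show that it is efficient.

\begin{lemma}\label{lemma-td}
In the definition of a fragile class, we can require the algorithm to return for each set $X$ an elimination forest of $G-X$ of height bounded in terms of $k$.
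\end{lemma}
\begin{proof}
A graph of treewidth at most $t$ can be extended in linear time to a chordal graph $H$ with clique number at most $t+1$~\cite{bodlaender}.
For $a\ge2$, it suffices to find $a^t$ subsets of $V(H)$, with each vertex in at most a $t/a$ fraction of them, whose removal leaves elimination forests of height at most $a^t$.
This is trivial for $t=0$. Otherwise, take a breadth-first layering of each component of $H$.
Each layer has clique number at most $t$, and each component of the layers after the $i$-th one attaches to a clique of the $i$-th layer (see~\cite{dmw}).
Apply induction to the disjoint union of the layers. To each resulting set, add all layers whose index is congruent to $j$ modulo $a$, for each of the $a$ choices of $j$.
A clique lies on one branch of any elimination forest. Hence, the forests of at most $a-1$ consecutive remaining layers can be stacked, component by component.
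\end{proof}

\begin{lemma}\label{lemma-forest}
Let $\GG$ be a fragile class and let $r$ and $k$ be positive integers. There exists $d$ such that for $G\in\GG$,
we can find a non-empty list of pairs $(T,U)$, where $T$ is a rooted forest of height at most $d$ and $U\subseteq V(T)\subseteq V(G)$, as follows.
Each vertex of $G$ is missing from $U$ in at most a $1/k$ fraction of the pairs, and
\begin{itemize}
\item[$(\star)$] every path in $G$ of length at most $r$ from a vertex of $T$ to a vertex of $U$ contains a common ancestor in $T$ of its ends.
\end{itemize}
The running time is polynomial, with exponent independent of $k$.
\end{lemma}
\begin{proof}
Given a linear ordering of $V(G)$, let $W_G(v)$ be the set of vertices $m$ joined to $v$ by a path of length at most $r$ on which $m$ is the smallest vertex.
Fragile classes have bounded expansion~\cite{twd}. So we can find in linear time an ordering with $|W_G(v)|\le\kappa$ for all $v$,
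where $\kappa$ depends only on $\GG$ and $r$~\cite{zhu,domin}. Fix one such path for each $v$ and $m\in W_G(v)$.

Apply Lemma~\ref{lemma-td} with $k\kappa^2(r+1)$ in place of $k$. Consider a set $X$ from the list and the elimination forest $F$ of $H=G-X$.
Let $Q$ be the set of vertices all of whose fixed paths avoid $X$, and let $U=\{u:W_G(u)\subseteq Q\}$.
Whether $u\in U$ depends only on whether $X$ avoids a fixed set of at most $\kappa^2(r+1)$ vertices, which gives the bound $1/k$.

For $m\in Q$, the set $\{x:m\in W_H(x)\}$ induces a connected subgraph of $H$. So it contains a vertex $\mathrm{top}(m)$ that is an ancestor in $F$ of all its elements.
Define $T$ on $Q$ by letting $m$ be an ancestor of $m'$ if $\mathrm{top}(m)$ is a proper ancestor of $\mathrm{top}(m')$, or if these two vertices coincide and $m\le m'$.
Each vertex $x$ equals $\mathrm{top}(m)$ only for $m\in W_H(x)$, so $T$ is at most $\kappa$ times as high as $F$.
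If $v,m\in Q$ and $m\in W_G(v)$, then $m\in W_H(v)$. Hence, both $\mathrm{top}(m)$ and $\mathrm{top}(v)$ are ancestors of $v$ in $F$, and $m$ and $v$ are comparable in $T$.

Now let $m$ be the smallest vertex of a path of length at most $r$ from $q\in Q$ to $u\in U$. Then $m\in W_G(u)\subseteq Q$ and $m\in W_G(q)$, so $m$ is comparable to both $q$ and $u$.
Either $m$ is an ancestor of both, or $q$ and $u$ are comparable and one of them is the required common ancestor.
\end{proof}

\subsection{An exact algorithm}

A projection fails to be cyclic because it favors one of its arguments.
We let the values on a vertex of the forest decide which argument is favored in the subtree below it, and we use the homotopy to pass to a cyclic operation away from this subtree.

\begin{lemma}\label{lemma-exact}
Let $\Gamma$ have constants, let $\Max(\Gamma)$ be homotopically cyclic, and let $L$ be as in Lemma~\ref{lemma-omega}.
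Let $I$ be an instance with graph $G$, and let $(T,U)$ satisfy $(\star)$ for $r=2L$. Suppose that $V_c\subseteq U$ for all constraints $c$ of positive weight.
Then $I$ can be solved exactly in polynomial time, with only the multiplicative constant depending on the height $d$ of $T$.
\end{lemma}
\begin{proof}
Let $\omega$, $p$ and $h^f_j$ be as in Lemma~\ref{lemma-omega}. For $v\in V$ and $q\in V(T)$, delete from $G$ the proper ancestors of $q$,
and let $j(v,q)$ be the distance in the remaining graph from $v$ to the set of descendants of $q$ that belong to $U$. This is infinite if $v$ was deleted.
Let $N(v)=\{q:j(v,q)\le L\}$.

Any two vertices $q,q'\in N(v)$ are comparable. Otherwise, the union of the two corresponding paths contains a path of length at most $2L$ between descendants of $q$ and $q'$ in $U$.
By $(\star)$, it contains a vertex that is a proper ancestor of both $q$ and $q'$, which is impossible.
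Next, if $v\in V(T)$, then each $q\in N(v)$ is an ancestor of $v$. Indeed, the path from $v$ to a descendant $u\in U$ of $q$ contains a common ancestor of $v$ and $u$,
and this vertex is not a proper ancestor of $q$.
Let $K(v)$ consist of $v$ and all ancestors of the elements of $N(v)$. It follows that $|K(v)|\le d+1$, and that $K(q)\subseteq K(v)$ for all $q\in K(v)$.

For $f\in\supp(\omega)$, we define an operation $\Theta_f$ on assignments. Given $s_1,\ldots,s_p:V\to D$, let $x(v)=(s_1(v),\ldots,s_p(v))$.
A vertex $q\in V(T)$ is \emph{active} if the tuple $x(q)$ is not constant, but $x(q')$ is constant for all proper ancestors $q'$ of $q$.
Since $p$ is prime, for an active vertex $q$ there is a unique power $\sigma_q$ of $\sigma$ making $\sigma_q(x(q))$ lexicographically smallest.
Distinct active vertices are incomparable, so $N(v)$ contains at most one. Let
$$\Theta_f(s_1,\ldots,s_p)(v)=\begin{cases}h^f_{j(v,q)}(\sigma_q(x(v)))&\text{if $q\in N(v)$ is active,}\\
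h^f_L(x(v))&\text{if $N(v)$ has no active vertex.}\end{cases}$$
The operation $\Theta_f$ is cyclic, and its output at $v$ depends only on the inputs on $K(v)$.

Consider a constraint $c$ that allows all of $s_1,\ldots,s_p$, and let $Y$ be the set of $v\in V_c$ with $x(v)$ not constant.
On $V_c\setminus Y$, all idempotent operations give the same output.
If no $v\in Y$ has an active vertex $q$ with $j(v,q)<L$, then $\Theta_f$ acts on $V_c$ as $h^f_L$.
Otherwise, fix such $v$ and $q$. The clique $Y$ contains no proper ancestor of $q$, so the numbers $j(v',q)$ for $v'\in Y$ are at most $L$ and pairwise differ by at most one.
Hence, $\Theta_f$ acts on $V_c$ by applying two adjacent polymorphisms to the inputs shifted by $\sigma_q$. In both cases, $c$ allows the output.

Suppose further that $V_c\subseteq U$ and $Y\neq\emptyset$. Each $v\in Y$ has an active ancestor $q$, and $j(v,q)=0$.
Since $q\in N(v')$ for all $v'\in Y$, this ancestor is the same for all elements of $Y$. So $\Theta_f$ acts on $V_c$ as $f\circ\sigma_q$, where $\sigma_q$ does not depend on $f$.
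Therefore, the expected value of $\varphi_c$ on the output is at least its average value on the inputs. This is also trivially true if $Y=\emptyset$.

Now form an equivalent instance $\hat I$ with a variable $\hat v$ ranging over $D^{K(v)}$ for each $v\in V$.
For each $q\in K(v)$, we require $\hat q$ to be the restriction of $\hat v$.
For each constraint $c$, we require the variables $\hat v$ with $v\in V_c$ to agree on their overlaps, and we give them the value $w_c\varphi_c$.
Since $K(q)\subseteq K(v)$ for $q\in K(v)$, the formula for $\Theta_f$ defines a cyclic operation on each set $D^{K(v)}$.
By the last two paragraphs, drawing $f$ from $\omega$ gives a fractional polymorphism of the functions of $\hat I$.
To obtain a single domain, take the disjoint union of the sets $D^{K(v)}$, and let the operations return a fixed element when their arguments come from different sets.

Using constants and Theorem~\ref{thm-csp} for $\Gamma$, we can determine which values of each $\hat v$ extend to a solution.
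By Theorem~\ref{thm-kkr}, we then obtain the optimum of $I$ from a linear program of size $O(|I|)$.
Adding constraints $\delta_a$ does not change the graph, so we can find an optimal solution by fixing the variables one at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Hardness was shown in Lemma~\ref{lemma-hard}. Suppose that the problem is homotopically cyclic, and let $a$ be the largest arity in $\Gamma$.
Apply Lemma~\ref{lemma-forest} with $r=2L$ and $k\ge a/\varepsilon$. For each pair $(T,U)$, set the weights of the constraints with $V_c\not\subseteq U$ to zero, and apply Lemma~\ref{lemma-exact}.
Return the best of the solutions. Each constraint loses its weight in at most an $\varepsilon$ fraction of the pairs.
So for some pair, an optimal solution of the original instance keeps at least a $1-\varepsilon$ fraction of its value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-all}]
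Let $D'$ and $\Gamma'$ be as in Lemma~\ref{lemma-core}, and let $\Gamma''$ be $\Gamma'$ with constants added.
Every feasible instance over $\Gamma$ has an optimal solution with values in $D'$. So if $\Max(\Gamma'')$ is homotopically cyclic, then we are done by Theorem~\ref{thm-max}.

Otherwise, take the instance over $\Gamma''$ from the proof of Lemma~\ref{lemma-hard}. Add a copy of the instance $J_1$ for $\Gamma'$, with weights multiplied by $Mm$ for a large constant $M$.
Remove each constraint $\delta_a$, and identify its variable, which is a tuple $(a,\ldots,a)$, with the variable $a$ of this copy.
Consider a solution with values in $D'$. If it is not optimal on $J_1$, then it loses more than the rest of the instance can compensate.
If it is optimal on $J_1$, then it is a permutation preserving $\Gamma'$ there, and applying the inverse permutation gives a solution of the original instance.
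Hence, the gap is still $\Omega(m)$ and the optimum is still $O(m)$.

The new graph is obtained from a graph of $\KK_\ell$ by adding at most $|D|$ vertices. Such graphs form a fragile class:
deleting the at most $|D|$ vertices of degree greater than $5\ell+|D|$ leaves graphs from a subgraph-closed class with bounded maximum degree and strongly sublinear separators.
\end{proof}

\section{Approximation schemes for minimization}\label{sec-min}

In a minimization problem we cannot discard any costs, since a solution could then become arbitrarily expensive on the discarded part.
Instead, we show that a single variable can be fixed at the price of multiplying the costs near it by a constant.

Throughout this section, $\Gamma$ has constants, $\Min(\Gamma)$ is homotopically cyclic, and $\omega$, $p$, $L$ and $h^f_j$ are as in Lemma~\ref{lemma-omega}.
Let $C$ be twice the ratio between the largest and the smallest positive value of functions in $\Gamma$, or $1$ if there are no positive values.
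Let $\rho\ge 3L+1$ be an integer.

A \emph{local solution} $\mu$ of an instance gives, for each ball $B$ of radius $\rho$ in its graph, a distribution on the assignments to $B$ that are allowed by all constraints with $V_c\subseteq B$.
Any two of these distributions must have the same marginal on the intersection of their balls.
We write $\mu_v$, $\mu_c$ and $\mu_Z$ for the marginals on a variable $v$, on $V_c$, and on a subset $Z$ of a ball.
The \emph{cost} of $\mu$ is $\sum_c w_c\,\E_{\alpha\sim\mu_c}\varphi_c(\alpha)$.
We say that $\mu$ is \emph{extendable} if for each $v$, every value in $\supp(\mu_v)$ is taken at $v$ by some solution of the instance.
Let $\LP(I)$ be the minimum cost of an extendable local solution of $I$. It is at most the optimum of $I$, and it is finite only if $I$ is feasible.
For bounded maximum degree, it can be computed by Theorem~\ref{thm-csp} and linear programming.

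\begin{lemma}\label{lemma-pin}
Let $v$ be a variable of a feasible instance $I$, and let $Z$ be the ball of radius $2L$ around $v$.
Let $I^+$ be obtained from $I$ by multiplying the weights of all constraints with $V_c\subseteq Z$ by $C$.
Then for some $a\in D$, the instance $I^a$ obtained from $I$ by applying $\delta_a$ to $v$ satisfies $\LP(I^a)\le\LP(I^+)$.
\end{lemma}

The next three subsections prove this lemma. The objects constructed in them are used only in the analysis; the algorithm does not compute them.

\subsection{Making the feasibility constraints contractible}

For an instance $I$, let $\bar I$ be the instance with the same variables and weights over the domain $D^{L+1}$, whose elements we write as $(a_0,\ldots,a_L)$.
An assignment to $V_c$ is allowed in $\bar I$ if for each $i<L$, choosing for each variable its entry with index $i$ or $i+1$ always gives an assignment allowed by $c$.
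Its value is the value of $\varphi_c$ on the entries with index $0$. For a solution $z$ of $I$, let $I_z$ be the restriction of $\bar I$ in which each variable $v$ has the domain
$E_v=\{(a_0,\ldots,a_L):a_L=z(v)\}$.

\begin{lemma}\label{lemma-base}
Every feasible instance $I$ has a solution $z$ such that $I_z$ has a local solution of cost at most $\LP(I)$.
\end{lemma}
\begin{proof}
Let $\mu$ be an extendable local solution of cost $\LP(I)$ whose probabilities are multiples of $1/n$.
For a subset $Y$ of a ball, let $\Omega_Y$ be the set of sequences of $n$ assignments to $Y$ with empirical distribution $\mu_Y$.
For $Y'\subseteq Y$, a uniformly random element of $\Omega_Y$ restricts to a uniformly random element of $\Omega_{Y'}$.
Let $J$ be the instance with variables $(v,x)$ for $v\in V$ and $x\in\Omega_{\{v\}}$. For each constraint $c$ and each $\alpha\in\Omega_{V_c}$,
it has a copy of $c$ on the variables $(v,\alpha(v))$ with $v\in V_c$, of weight $w_c/|\Omega_{V_c}|$.

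For an assignment $y$ to the variables of $J$, let $\Phi(y)$ be the minimum value of a solution of $\bar J$ whose entries with index $L$ form $y$, or $\bot$ if there is none.
Given $p$ solutions of $\bar J$, applying $h^f_i$ to the entries with index $i$ for each $i$ gives another solution.
Hence, the cyclic operations $h^f_L$, with $f$ drawn from $\omega$, form a fractional polymorphism of $\Phi$.

Consider the instance consisting of the single constraint $\Phi$ together with the equalities $y(v,x)=y(v,x')$ for all $v$, $x$ and $x'$.
Its solutions are the assignments $y(v,x)=z(v)$, where $z$ is a solution of $I$.
For $1\le i\le n$, let $y^i(v,x)=x_i$. Using constant sequences as values in $\bar J$, we see that $\Phi(y^i)\le\LP(I)$.
For uniformly random $i$, the distribution of $y^i(v,x)$ is $\mu_v$, regardless of $x$. So we obtain a solution of the basic linear program of value at most $\LP(I)$.
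Since $\mu$ is extendable, it only uses values that appear in feasible solutions.

By Theorem~\ref{thm-kkr}, there exist a solution $z$ of $I$ and a solution $t$ of $\bar J$ of value at most $\LP(I)$ such that the last entry of $t(v,x)$ is always $z(v)$.
For each ball $B$, choose $\alpha\in\Omega_B$ uniformly at random and assign $t(v,\alpha(v))$ to each $v\in B$. This is the required local solution.
\end{proof}

We now regard $I_z$ as a language with one sort $E_v$ for each variable and one function for each constraint.
The operations $f$ and $h^f_j$ act on the sets $E_v$ entrywise, and they still form a fractional polymorphism and homotopies.
By an \emph{endomorphism}, we mean a unary operation that maps allowed tuples to allowed tuples.
Adjacency of endomorphisms refers only to the sets of allowed tuples.
Replacing each entry $a_i$ by $a_{\max(i,j)}$ gives an endomorphism of $I_z$. For $j=0,\ldots,L$, consecutive ones are adjacent, the first is the identity, and the last is constant on each sort.

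Apply Lemma~\ref{lemma-core} to this language, obtaining sets $E'_v\subseteq E_v$ and a unary fractional polymorphism $\nu$.
Let $I'$ be the restriction of $I_z$ to the sets $E'_v$. By composing with operations drawn from $\nu$, we obtain the following properties.
\begin{enumerate}[(P1)]
\item $I'$ has a local solution of cost at most $\LP(I)$.
\item $I'$ has a $p$-ary fractional polymorphism $\omega'$ whose operations are idempotent, each joined to a cyclic polymorphism by a homotopy of length $L$.
\item $I'$ has endomorphisms $\kappa_0,\ldots,\kappa_L$, consecutive ones adjacent, such that $\kappa_0$ is the identity and $\kappa_L$ is constant on each sort.
Its values form a solution $z'$ of $I'$.
\item The optimal solutions of the instance $J_1$ for the language of $I'$ are permutations, and they include the identity.
\end{enumerate}

\begin{lemma}\label{lemma-extend}
Let $\mu$ be a local solution of $I'$, let $v$ and $w$ be variables, and let $b\in\supp(\mu_w)$. Then $I'$ has a solution $s$ with $s(w)=b$ and $s(v)\in\supp(\mu_v)$.
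\end{lemma}
\begin{proof}
Let $Y$ be the set of variables at distance at most $L$ from $\{v,w\}$. Either $Y$ lies in a ball of radius $3L+1$, or it consists of two disjoint balls of radius $L$ with no edges between them.
In both cases, $\mu$ provides an assignment $\alpha$ to $Y$, allowed by all constraints inside $Y$, with $\alpha(w)=b$ and $\alpha(v)\in\supp(\mu_v)$.
Let $s(y)=\kappa_j(\alpha(y))$ for $y$ at distance $j\le L$ from $\{v,w\}$, and let $s(y)=z'(y)$ for all other $y$. This is a solution by (P3).
\end{proof}

\subsection{An extremal local solution}

Consider a set of values or assignments that is closed under the operations of $\supp(\omega')$.
A real function $\psi$ on this set is \emph{convex} if it satisfies (\ref{eq-fpol}) for $\omega'$, and \emph{affine} if it always does so with equality.
Non-negative combinations of convex functions are convex. So is a function obtained from a convex one by minimizing over some of its arguments.

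\begin{lemma}\label{lemma-face}
The instance $I'$ has a local solution $\mu$ of minimum cost such that the sets $P_w=\supp(\mu_w)$ have the following properties.
\begin{enumerate}[(a)]
\item Each $P_w$ is closed under the operations of $\supp(\omega')$.
\item For all variables $v$ and $w$, every convex function on $P_v\times P_w$ is affine.
\item For each $a\in P_w$, there is an affine function $u_a\ge 0$ on $P_w$ that vanishes exactly at $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For local solutions $\mu^1,\ldots,\mu^p$ and $f\in\supp(\omega')$, applying $f$ to independent samples gives a local solution $f(\mu^1,\ldots,\mu^p)$.
Call a set of local solutions \emph{closed} if it is preserved by all these operations. The local solutions of minimum cost form a closed polytope.
Let $\OO$ be a minimal non-empty closed face of this polytope, and let $\mu$ be a point in its relative interior.
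Then $P_w$ contains $\supp(\mu'_w)$ for every $\mu'\in\OO$, which implies (a).

If $u$ is convex on $P_w$, then the points $\mu'\in\OO$ minimizing the expectation of $u$ under $\mu'_w$ form a closed face. So this expectation is constant on $\OO$.
Let $\psi$ be convex on $P_v\times P_w$. Since the operations are idempotent, $\psi$ is convex in each argument separately.
Hence, the expectation of $\psi$ under the product distribution $\mu'_v\times\mu''_w$ is the same for all $\mu',\mu''\in\OO$.
We apply this with $\mu'=\mu''=f(\mu,\ldots,\mu)$. It shows that the two sides of (\ref{eq-fpol}) for $\psi$ have the same expectation
when the $p$ inputs are drawn independently from $\mu_v\times\mu_w$. So they are equal for all inputs from $P_v\times P_w$, which proves (b).

For (c), let $\Psi_0(e)\ge 0$ be the amount by which the value of an endomorphism $e$ in $J_1$ exceeds the optimum. This is a convex function.
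List all pairs $(w,a)$ with $a\in E'_w$, and repeat the list $2L$ times to obtain a sequence $q_1,\ldots,q_N$.
Let $\Psi(e)$ be the minimum of $\sum_i\Psi_0(e_i)$ over all sequences of endomorphisms $e_0,\ldots,e_N$ such that $e_0$ is the identity, $e_N=e$,
and $e_i$ agrees with $e_{i-1}$ except possibly at $q_i$.

Such a sequence exists. Indeed, in the sequence $\kappa_0,\ldots,\kappa_L=\kappa_L\circ e,\ldots,\kappa_0\circ e$, consecutive endomorphisms are adjacent,
so we can pass from each to the next by changing one point at a time.
The function $\Psi$ is convex, since the idempotent operations of $\omega'$ can be applied to such sequences termwise.
It vanishes at the identity. If $\Psi(e)=0$, then all $e_i$ in an optimal sequence are permutations by (P4).
Two permutations cannot differ at exactly one point, so $e$ is the identity.

For $a,x\in P_w$, let $u_a(x)$ be the minimum of $\Psi(e)$ over the endomorphisms that map $a$ to $x$ in the sort $E'_w$.
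There is such an endomorphism: by Lemma~\ref{lemma-extend}, some solution $s$ has $s(w)=x$, and we can map each sort $E'_y$ to $s(y)$.
The function $u_a$ is convex and vanishes exactly at $a$. It is affine by (b).
\end{proof}

\subsection{Fixing a variable}

We now show that the local solution from Lemma~\ref{lemma-face} can be glued to any of its own samples.

\begin{lemma}\label{lemma-glue}
Let $\mu$ be as in Lemma~\ref{lemma-face}, let $Z$ be the ball of radius $2L$ around a variable $v$, and let $s\in\supp(\mu_Z)$.
There exist maps $m_w:P_w\to E'_w$ for $w\in Z$ such that
\begin{enumerate}[(i)]
\item $m_v$ is constant with value $s(v)$, and $m_w$ is the identity for each $w$ at distance $2L$ from $v$;
\item if $V_c\subseteq Z$ and $\alpha\in\supp(\mu_c)$, then $c$ allows the assignment $m(\alpha)$ given by $w\mapsto m_w(\alpha(w))$; and
\item if in addition $\varphi_c(\alpha)=\varphi_c(s)=0$, then $\varphi_c(m(\alpha))=0$.
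\end{enumerate}
\end{lemma}
\begin{proof}
We view a family $m=(m_w)$ as an assignment to the pairs $(w,b)$ with $w\in Z$ and $b\in P_w$.
Let $S$ be the set of pairs with $w=v$, and $S'$ the set of pairs with $w$ at distance $2L$ from $v$.
Let $\MM$ be the set of families that satisfy (ii) and have $m_w(b)\in P_w$ for all $(w,b)\in S\cup S'$.
For $m\in\MM$, let $\Delta(m)$ be the sum of $\varphi_c(m(\alpha))$ over all $c$ and $\alpha$ as in (iii), and let $\MM_0=\{m\in\MM:\Delta(m)=0\}$.
The set $\MM$ is closed under $\supp(\omega')$, and $\Delta$ is convex on it. The set $\MM_0$ contains both the identity family and the constant family $m_w\equiv s(w)$.

Represent each $m\in\MM$ by the vector with coordinates $u_a(m_w(b))$, for $(w,b)\in S\cup S'$ and $a\in P_w$. Let $Q$ be the convex hull of the vectors of $\MM_0$.
By Lemma~\ref{lemma-face}(c), this vector determines the restriction of $m$ to $S\cup S'$, and the vector of each element of $\MM_0$ is a vertex of $Q$.
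We claim that \emph{the two ends of each edge of $Q$ agree on $S$ or on $S'$}.

Suppose that $m,m'\in\MM_0$ give the ends of an edge, and that they differ both at $y\in S$ and at $y'\in S'$. Let $w$ be the variable of $y'$.
Write $(a,b)$ for the values of $m$ at $y$ and $y'$, and $(a',b')$ for those of $m'$.
Let $\lambda$ be a linear functional minimized on $Q$ exactly along this edge. As a function on $\MM$, it is the sum of an affine function of the values on $S$
and an affine function of the values on $S'$.

Consider $f\in\supp(\omega')$ with its homotopy $h_0=f,h_1,\ldots,h_L$. We define a family $m^f$ from the $p$-tuple $(m,m',\ldots,m')$.
At a variable at distance $j$ from $v$, we apply $h_j$ if $j\le L$, and $h_{2L-j}\circ\sigma$ if $j\ge L$. These rules agree for $j=L$, since $h_L$ is cyclic.
The variables of a constraint have at most two consecutive distances from $v$, so adjacency and Lemma~\ref{lemma-face}(a) give $m^f\in\MM_0$.
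We applied $f$ on $S$ and $f\circ\sigma$ on $S'$. Hence, $\E_{f\sim\omega'}\lambda(m^f)=\lambda(m)$, and so each $m^f$ agrees on $S\cup S'$ with $m$ or with $m'$. In particular,
\begin{equation}\label{eq-edge}
\bigl(f(a,a',\ldots,a'),\,f(b',\ldots,b',b)\bigr)\in\{(a,b),(a',b')\}\quad\text{for all $f\in\supp(\omega')$.}
\end{equation}

Next, every pair $(x,x')\in P_v\times P_w$ occurs as the pair of values at $y$ and $y'$ of some element of $\MM$.
To see this, take $s_1,s_2\in\supp(\mu_Z)$ with $s_1(v)=x$ and $s_2(w)=x'$. At a variable at distance $j$ from $v$,
use the constant map whose value is given by $\kappa_j(s_1)$ if $j\le L$, and by $\kappa_{2L-j}(s_2)$ if $j\ge L$.
So for a positive number $M$, we can define a convex function on $P_v\times P_w$ by
$$\psi(x,x')=\min\{\lambda(m'')+M\Delta(m''):m''\in\MM,\ m''(y)=x,\ m''(y')=x'\}.$$
If $M$ is large enough, then $\psi$ is minimized exactly at $(a,b)$ and $(a',b')$.
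Apply (\ref{eq-fpol}) to $\psi$ with the inputs from (\ref{eq-edge}). All outputs are minimizers, but the first input $(a,b')$ is not.
Hence, $\psi$ is not affine. This contradicts Lemma~\ref{lemma-face}(b) and proves the claim.

Finally, consider the non-negative linear functionals
$$\lambda_1(m)=\sum_{(v,b)\in S}u_{s(v)}(m_v(b))\qquad\text{and}\qquad\lambda_2(m)=\sum_{(w,b)\in S'}u_b(m_w(b)).$$
The first vanishes at the constant family and the second at the identity family. Take a vertex of $Q$ minimizing $\lambda_1+\lambda_2$.
By the claim, at most one of the two functionals changes along any edge at this vertex, so neither decreases along any such edge.
Thus, the vertex minimizes both of them on $Q$, and both vanish there. The corresponding element of $\MM_0$ satisfies (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-pin}]
Carry out the preceding constructions for $I^+$, obtaining an instance $I'$ and a local solution $\mu$ of cost at most $\LP(I^+)$.
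For $s\in\supp(\mu_Z)$, let $\mu^s$ be obtained from $\mu$ by applying the maps from Lemma~\ref{lemma-glue} on $Z$ and the identity elsewhere.
If $V_c\not\subseteq Z$, then all variables of $c$ are at distance at least $2L$ from $v$, so $\mu^s_c=\mu_c$.
Hence, $\mu^s$ is a local solution of $I'$ in which $v$ always has the value $s(v)$.

If $V_c\subseteq Z$, then (iii) gives $\varphi_c(m(\alpha))\le\frac C2(\varphi_c(\alpha)+\varphi_c(s))$ for all $\alpha\in\supp(\mu_c)$.
Draw $s$ from $\mu_Z$. Then the expected value of $\varphi_c$ under $\mu^s$ is at most $C$ times its expected value under $\mu$.
So for some $s$, the cost of $\mu^s$ with the weights of $I$ is at most $\LP(I^+)$.

Let $a$ be the entry of $s(v)$ with index $0$. Taking the entries with index $0$ turns $\mu^s$ into a local solution of $I^a$ of the same cost.
It is extendable by Lemma~\ref{lemma-extend} applied to $\mu^s$.
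\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-min}]
Hardness was shown in Lemma~\ref{lemma-hard}. Let $I$ be a feasible instance whose graph $G$ belongs to a fragile class of bounded maximum degree.
For each constraint $c$, at most $b$ balls of radius $2L$, counted by their centers, contain $V_c$, where $b$ depends only on $L$ and the maximum degree.
Apply Lemma~\ref{lemma-td} with $k\ge bC^b/\varepsilon$, and let $d$ bound the heights of the elimination forests.
Then $G-X$ has no path with $2^d$ vertices. So for $\rho=\max(2^d,3L+1)$, each component of $G-X$ together with its neighbors lies in a ball of radius $\rho$.

Consider a set $X=\{x_1,\ldots,x_n\}$ from the list. Let $n_i(c)$ be the number of indices $j>i$ such that $V_c$ lies in the ball of radius $2L$ around $x_j$.
We construct instances $I_0,\ldots,I_n$, where $I_i$ has the weights $w_cC^{n_i(c)}$ and has $x_1,\ldots,x_i$ fixed by constants.
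Given $I_{i-1}$, we try all values for $x_i$ and keep one that minimizes $\LP(I_i)$. Lemma~\ref{lemma-pin} gives $\LP(I_i)\le\LP(I_{i-1})$.

The instance $I_n$ has the original weights, and all variables of $X$ are fixed. We solve it by brute force on each component of $G-X$.
A local solution of $I_n$ gives a distribution on feasible assignments for each component, so the solution that we find has value at most $\LP(I_n)\le\LP(I_0)$.
If $s^*$ is an optimal solution of $I$, then
$$\LP(I_0)\le\sum_c w_cC^{n_0(c)}\varphi_c(s^*).$$
We have $n_0(c)\le b$, and $n_0(c)=0$ for all but at most a $b/k$ fraction of the sets $X$. So the average of $C^{n_0(c)}$ over the list is at most $1+\varepsilon$.
Hence, the best of the solutions found is within factor $1+\varepsilon$ of the optimum.

For fixed $\varepsilon$, each linear program has size $O(|I|)$, and Theorem~\ref{thm-csp} is used only for the language $\Gamma$.
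Therefore, the exponent of the running time does not depend on $\varepsilon$.
\end{proof}

\end{document}
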